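\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Homogeneous para-K\"ahler Einstein metrics]
{Homogeneous para-K\"ahler Einstein metrics by a trace argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky, Medori and Tomassini proved that the para-complex structure of
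an invariant para-K\"ahler structure on a homogeneous manifold of a
semisimple Lie group is compatible with exactly one invariant para-K\"ahler
Einstein metric for each non-zero Einstein constant. We give a short
self-contained proof. The essential point, the non-degeneracy of the Ricci
form, is obtained by taking the trace of a commutator of block triangular
matrices. No para-holomorphic coordinates, root systems or classification
results are needed. The description of these manifolds by adjoint orbits and
gradations, on which the original proof rests, follows as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Let $M$ be a manifold of dimension $2n>0$. A {\bf para-complex structure} on
$M$ is a splitting $TM=T^+\oplus T^-$ into involutive distributions of rank
$n$. We record it by the field of endomorphisms $K$ equal to $\pm\Id$ on
$T^\pm$. Together with a pseudo-Riemannian metric $g$, it forms a
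{\bf para-K\"ahler structure} $(g,K)$ if $K$ is skew-symmetric and is parallel
for the Levi-Civita connection $\nabla$. For a bilinear form $b$ we write
$(b\circ K)(X,Y)=b(KX,Y)$. The {\bf K\"ahler form} is $\omega=g\circ K$ and the
{\bf Ricci form} is $\rho=\Ric\circ K$, where
$$
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\,,\qquad
\Ric(X,Y)=\tr\big(Z\mapsto R(Z,X)Y\big)\,.
$$

Suppose that $M=G/H$ is homogeneous and that $(g,K)$ is invariant. Let
$\pi:G\to M$ be the projection, $o=\pi(e)$, and identify $T_oM$ with
$\g/\gh$. Choose a linear map $\tilde K:\g\to\g$ which induces $K$ on
$\g/\gh$. The {\bf Koszul form} of $K$ is the left-invariant $1$-form on $G$
given by
\begin{equation}\label{koszul}
\psi(X)=\tr_{\g/\gh}\big(\tilde K\,\ad_X-\ad_{\tilde KX}\big)\,,\qquad X\in\g\,.
\end{equation}
We shall see that this trace is well defined and independent of $\tilde K$.
The metric does not enter into \eqref{koszul}. We normalize the exterior
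derivative as in \cite{KN}, so that $d\psi(X,Y)=-\frac12\psi([X,Y])$ for
$X,Y\in\g$.

Section 2 reviews earlier work. Sections 3 and 4 show that $\pi^*\rho=d\psi$
for every invariant para-K\"ahler structure. In section 5 we show that $\rho$
is non-degenerate when $G$ is semisimple. For this we use, besides the
Killing form, two textbook facts about a real semisimple Lie algebra: its
derivations are inner, and it has a Cartan involution
\cite[Chapters I and VI]{Kn}. The outcome is a new proof of the main theorem
of \cite{AMT}.

\begin{thm}[Alekseevsky, Medori, Tomassini]\label{main}
Let $M=G/H$, where $G$ is a real semisimple Lie group, and let $K$ be the
para-complex structure of some invariant para-K\"ahler structure on $M$, with
Koszul form $\psi$. Then:
\begin{itemize}
\item[i)] there is a unique $2$-form $\rho$ on $M$ with $\pi^*\rho=d\psi$, and
it is an invariant symplectic form;
\item[ii)] for each $\lambda\neq0$, the tensor
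$g_{\lambda,K}=\lambda^{-1}\rho\circ K$ is an invariant metric,
$(g_{\lambda,K},K)$ is para-K\"ahler, and
$\Ric(g_{\lambda,K})=\lambda\,g_{\lambda,K}$;
\item[iii)] as $K$ and $\lambda\neq0$ vary, the pairs $(g_{\lambda,K},K)$ run
through all invariant para-K\"ahler Einstein structures on $M$. In
particular, none of these is Ricci flat.
\end{itemize}
\end{thm}

\section{Earlier work.}
\subsection{The original proof.}
S.~Kaneyuki \cite{Ka} translated invariant para-K\"ahler structures into
pairs of polarizations of a Lie algebra. For semisimple $G$, Z.~Hou, S.~Deng,
S.~Kaneyuki and K.~Nishiyama \cite{HDKN} showed that a manifold carrying such
a structure covers a hyperbolic semisimple adjoint orbit. D.V.~Alekseevsky
and C.~Medori \cite{AM} classified the structures on these orbits by
fundamental gradations. A recent account of both results is in \cite{AMM}.

The proof of Theorem \ref{main} in \cite{AMT} has two parts. First, the
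formula of J.-L.~Koszul \cite{K} for the Ricci form is carried over to the
para-complex case, by means of para-holomorphic coordinates, the canonical
form of a volume element and a divergence identity. Secondly, \cite{HDKN} and
\cite{AM} are used to write $\psi$ as a sum of roots, and the expansion of
this sum in fundamental weights, taken from \cite{AP}, shows that $d\psi$ has
kernel $\gh$.

The theorem is stated a second time in \cite[\S7.3]{AMT}, in terms of
gradations. We recover that version in subsection \ref{gradations}. The
abstract and \S7.1 of \cite{AMT} also assert that \emph{every} invariant
para-complex structure on a manifold $M$ as above belongs to an invariant
para-K\"ahler structure. Subsection \ref{examples} gives a counterexample. So
the hypothesis on $K$ in Theorem \ref{main} cannot be omitted. Nor can it be
weakened, since it follows from conclusion ii).

\subsection{Sources of the present argument.}
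As in \cite{AMT}, and as for compact homogeneous K\"ahler manifolds
\cite[Chapter 8]{B}, the Einstein metric is obtained by taking the Ricci form
as a new K\"ahler form. The two lemmas of section 3 are standard (for the
first, see \cite{EST}). Section 4 derives Koszul's formula from the classical
operators of Nomizu and Kostant \cite[Chapters VI and X]{KN}, as one does in
the K\"ahler case. We include these proofs for completeness.

The main simplification is Lemma \ref{positivity}, which takes the place of
the results quoted from \cite{HDKN}, \cite{AM} and \cite{AP}. Its ingredients
are familiar in other settings. The study of a parabolic subalgebra through
its Killing orthogonal, without roots, goes back to Grothendieck and
Burstall; see \cite{BR}, \cite{CN}. The trace identity in \eqref{square} is
the linear algebra behind the Gauss--Codazzi formula for a holomorphic
subbundle \cite[Chapter I]{Ko}. Polarizations of semisimple Lie algebras are
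known to be parabolic \cite{OW}, but we do not use this.

\section{Para-K\"ahler manifolds.}
\subsection{The K\"ahler form.}
\begin{lemma}\label{closed}
Let a para-complex structure $K$ be skew-symmetric for a metric $g$. Then
$(g,K)$ is para-K\"ahler if and only if $\omega=g\circ K$ is closed.
\end{lemma}
\begin{proof}
If $K$ is parallel, then $\omega$ is parallel, hence closed. Conversely, let
$d\omega=0$. Skew-symmetry of $K$ means that each of $T^\pm$ is its own
$g$-orthogonal. Let $X,Y$ be sections of the same distribution $T^\pm$. Then
$g(X,Y)=\omega(X,Y)=0$, and $g(V,\cdot)=\pm\omega(V,\cdot)$ for
$V=X,Y,[X,Y]$. For any $Z$, the usual formula for $\nabla$ becomes
\begin{align*}
\pm2g(\nabla_ZX,Y)&=X\omega(Y,Z)+Y\omega(Z,X)\\
&\quad-\omega([X,Y],Z)-\omega([Y,Z],X)-\omega([Z,X],Y)\,.
\end{align*}
The right-hand side is $3\,d\omega(X,Y,Z)=0$. So $\nabla$ preserves $T^\pm$.
\end{proof}

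\subsection{The Ricci form as a trace.}
\begin{lemma}\label{ricci}
On a para-K\"ahler manifold,
$$
\Ric(KX,Y)=-\Ric(X,KY)\,,\qquad 2\rho(X,Y)=\tr\big(KR(X,Y)\big)\,.
$$
\end{lemma}
\begin{proof}
The curvature operators commute with the skew-symmetric operator $K$. By the
pair symmetry of $R$, this gives $R(Z,KX)=-R(KZ,X)$. Hence
\begin{align*}
\Ric(KX,Y)&=-\tr\big(Z\mapsto R(KZ,X)Y\big)\\
&=-\tr\big(Z\mapsto KR(Z,X)Y\big)=-\Ric(X,KY)\,.
\end{align*}
By the Bianchi identity, $KR(X,Y)Z=R(Z,Y)KX-R(Z,X)KY$. The trace in $Z$ is
$\Ric(Y,KX)-\Ric(X,KY)=2\rho(X,Y)$.
\end{proof}

\section{Homogeneous para-K\"ahler manifolds.}
In this section $G$ is any Lie group and $(g,K)$ is an invariant
para-K\"ahler structure on $M=G/H$. We write $\bar X\in T_oM$ for the class
of $X\in\g$ and put
$$
\g^\pm=\{X\in\g\mid\bar X\in T^\pm_o\}\,,\qquad\text{so that}\quad
\g^+\cap\g^-=\gh\,.
$$

\subsection{The Nomizu operators.}
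Let $X^*$ be the vector field on $M$ with flow $\exp(tX)$. Then $X^*_o=\bar X$
and $[X^*,Y^*]=-[X,Y]^*$. Consider the operator
$$
\Lambda_X=\nabla_{X^*}-\mathcal L_{X^*}\,,
$$
where $\mathcal L$ is the Lie derivative. It sends a vector field $V$ to
$\nabla_VX^*$, so it is a field of endomorphisms, and at $o$ we have
\begin{equation}\label{torsion}
\Lambda_X\bar Y-\Lambda_Y\bar X=\overline{[X,Y]}\,.
\end{equation}
Both $\nabla_{X^*}$ and $\mathcal L_{X^*}$ annihilate $g$ and $K$. So
$\Lambda_X$ commutes with $K$ and is skew-symmetric; in particular
$\tr\Lambda_X=0$. The flow of $X^*$ preserves $\nabla$, that is,
$[\mathcal L_{X^*},\nabla_V]=\nabla_{[X^*,V]}$. Therefore
\begin{equation}\label{curvature}
\begin{split}
[\Lambda_X,\Lambda_Y]
&=[\nabla_{X^*},\nabla_{Y^*}]-2\nabla_{[X^*,Y^*]}+\mathcal L_{[X^*,Y^*]}\\
&=R(X^*,Y^*)+\Lambda_{[X,Y]}\,.
\end{split}
\end{equation}
From now on $\Lambda_X$ is evaluated at $o$.

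\subsection{The Koszul formula.}
\begin{prop}\label{formula}
The Koszul form is well defined, and $\pi^*\rho=d\psi$. Thus all invariant
para-K\"ahler structures with the same $K$ have the same Ricci form.
Moreover, $\g^\pm$ are subalgebras and
\begin{equation}\label{restriction}
\psi(X)=\mp2\tr_{\g/\g^\pm}\ad_X\qquad\text{for }X\in\g^\pm\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{torsion}, the class of $\tilde K[X,Y]-[\tilde KX,Y]$ is
$$
K(\Lambda_X\bar Y-\Lambda_Y\bar X)-(\Lambda_{\tilde KX}\bar Y-\Lambda_YK\bar X)
=(K\Lambda_X-\Lambda_{\tilde KX})\bar Y\,.
$$
So the operator in \eqref{koszul} descends to $\g/\gh$. Since
$\tr\Lambda_{\tilde KX}=0$, we get, for any choice of $\tilde K$,
$$
\psi(X)=\tr(K\Lambda_X)\,.
$$
The operator $K[\Lambda_X,\Lambda_Y]=[K\Lambda_X,\Lambda_Y]$ has trace zero.
Hence Lemma \ref{ricci} and \eqref{curvature} give
$2\rho(\bar X,\bar Y)=-\psi([X,Y])$. By left invariance, $\pi^*\rho=d\psi$.

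Now let $X\in\g^\pm$ and $Y\in\g$. Then $\Lambda_Y\bar X\in T^\pm_o$, so
\eqref{torsion} gives
$$
\Lambda_X\bar Y\equiv\overline{[X,Y]}\pmod{T^\pm_o}\,.
$$
Taking $Y\in\g^\pm$, we see that $\g^\pm$ is a subalgebra. Taking $Y$
arbitrary, we see that $\Lambda_X$ acts on $T^\mp_o\cong\g/\g^\pm$ as $\ad_X$.
Since $\psi(X)=\tr\big((K\mp\Id)\Lambda_X\big)=\mp2\tr_{T^\mp_o}\Lambda_X$,
formula \eqref{restriction} follows.
\end{proof}

\section{Para-K\"ahler Einstein metrics invariant under a semisimple group.}
In this section $\g$ is a real semisimple Lie algebra with Killing form $B$.
The symbol $\perp$ always refers to $B$.

\subsection{A positivity lemma.}
\begin{lemma}\label{positivity}
Let $\gp\subset\g$ be a subalgebra such that $\gn:=\gp^\perp$ is contained in
$[\gp,\gp]$. Let $w\in\g$ satisfy
$$
B(w,X)=\tr_\gp\ad_X\qquad\text{for all }X\in\gp\,.
$$
Then $\ad_w$ preserves $\gn$, and its eigenvalues on $\gn$ are real and
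positive.
\end{lemma}
\begin{proof}
Let $\theta$ be any Cartan involution of $\g$, that is, an involutive
automorphism for which $\langle X,Y\rangle=-B(X,\theta Y)$ is a Euclidean
scalar product. The adjoint of $\ad_X$ is $\ad_X^*=-\ad_{\theta X}$.

By invariance of $B$, the subspace $\gn$ is an ideal of $\gp$. Its Euclidean
complement in $\gp$ is the subalgebra $\gl=\gp\cap\theta\gp$. From
$\gn\subset[\gp,\gp]\subset\gl\oplus[\gp,\gn]$ we get
\begin{equation}\label{pn}
\gn=[\gp,\gn]\,.
\end{equation}

Let $P$ be the Euclidean projection of $\g$ onto $\gp$, and define $a\in\g$ by
$$
B(a,Y)=\tr(P\,\ad_Y)\,,\qquad Y\in\g\,.
$$
As $P^*=P$, the right-hand side changes sign when $Y$ is replaced by
$\theta Y$. So $\theta a=-a$, and $\ad_a$ is self-adjoint. For $Y\in\gp$ the
right-hand side is $\tr_\gp\ad_Y$, so $w-a\in\gn$. This trace vanishes on
$[\gp,\gp]\supset\gn$, so $a\in\gn^\perp=\gp$. Thus $\ad_a$ and $\ad_w$
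preserve $\gn$.

Let $X\in\gn$. With respect to $\g=\gp\oplus\ker P$ we have
$\ad_X=\left(\begin{smallmatrix}A&C\\0&*\end{smallmatrix}\right)$, and
\begin{equation}\label{square}
\begin{split}
\langle[a,X],X\rangle&=-B(a,[X,\theta X])=\tr\big(P\,[\ad_X,\ad_X^*]\big)\\
&=\tr(AA^*+CC^*-A^*A)=\tr(CC^*)\,.
\end{split}
\end{equation}
If $C=0$, then $\ad_{\theta X}=-\ad_X^*$ preserves $\gp$, and \eqref{pn} gives
$$
B(\theta X,\gn)=B(\theta X,[\gp,\gn])=B([\theta X,\gp],\gn)=0\,.
$$
In that case $\langle X,X\rangle=0$ and $X=0$. Hence $\ad_a$ is positive
definite on $\gn$.

Write $\gn=\bigoplus_{\mu>0}\gn_\mu$ for its eigenspace decomposition. Since
$[\gn_\nu,\gn_\mu]\subset\gn_{\nu+\mu}$ and $w-a\in\gn$, the operator
$\ad_w-\ad_a$ maps $\gn_\mu$ into $\bigoplus_{\nu>\mu}\gn_\nu$. So $\ad_w$ is
triangular on $\gn$, with the same eigenvalues as $\ad_a$.
\end{proof}

\subsection{Proof of the main theorem.}\label{proofmain}
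Let $(g,K)$ be an invariant para-K\"ahler structure, with K\"ahler form
$\omega$ and Ricci form $\rho$.

\smallskip
i) By Proposition \ref{formula}, $\pi^*\rho=d\psi$. Since $\pi^*$ is
injective, this equation determines $\rho$ and shows that the invariant form
$\rho$ is closed. It remains to prove that the kernel of $d\psi$ on $\g$ lies
in $\gh$.

Write $\omega(\bar X,\bar Y)=B(DX,Y)$ with $D\in\mathrm{End}(\g)$. The equation
$d\omega=0$ reads
$$
B(D[X,Y],Z)=B(DX,[Y,Z])+B(DY,[Z,X])\,,
$$
which says that $D$ is a derivation. So $D=\ad_z$ for some $z\in\g$, and
$z\in\ker D=\gh\subset\g^\pm$. The subspaces $T^\pm_o$ are Lagrangian for
$\omega$, that is, $\g^\pm=[z,\g^\pm]^\perp$. Consequently
$$
\gn^\pm:=(\g^\pm)^\perp=[z,\g^\pm]\subset[\g^\pm,\g^\pm]\,.
$$

Define $w\in\g$ by $\psi=2B(w,\cdot)$, so that
\begin{equation}\label{dpsi}
d\psi(X,Y)=-B([w,X],Y)\,.
\end{equation}
Since $\tr_\g\ad_X=0$, formula \eqref{restriction} says that
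$B(\pm w,X)=\tr_{\g^\pm}\ad_X$ for $X\in\g^\pm$. By Lemma \ref{positivity},
applied to $(\g^+,w)$ and to $(\g^-,-w)$, we have $[w,\gn^\pm]=\gn^\pm$.
Therefore
$$
\ker d\psi=[w,\g]^\perp\subset(\gn^++\gn^-)^\perp=\g^+\cap\g^-=\gh\,.
$$

ii) The tensor $g_{\lambda,K}=\lambda^{-1}\Ric(g)$ is symmetric and invariant,
and it is non-degenerate by i). By Lemma \ref{ricci}, $K$ is skew-symmetric
for it. The form $g_{\lambda,K}\circ K=\lambda^{-1}\rho$ is closed, so
$(g_{\lambda,K},K)$ is para-K\"ahler by Lemma \ref{closed}. By Proposition
\ref{formula} its Ricci form is again $\rho$. Thus
$\Ric(g_{\lambda,K})=\rho\circ K=\lambda\,g_{\lambda,K}$.

\smallskip
iii) The invariant structure $(g,K)$ was arbitrary. If $\Ric(g)=\lambda g$,
then $\lambda g=\rho\circ K$, which is non-degenerate by i). Hence
$\lambda\neq0$ and $g=g_{\lambda,K}$. \qed

\subsection{Gradations and the explicit form of the metric.}\label{gradations}
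Theorem \ref{main} is now proved. We deduce from the same argument its
version in terms of gradations and roots, which incorporates results of
\cite{HDKN} and \cite{AM}.

A gradation $\g=\bigoplus_{j\in\mathbb Z}\g_j$ has a {\bf grading element}
$\xi\in\g$, defined by $\ad_\xi|_{\g_j}=j\,\Id$. It is {\bf fundamental} if
$\g_{\pm1}$ generates $\bigoplus_{j>0}\g_{\pm j}$. If $H$ is an open subgroup
of the centralizer $Z_G(\xi)$, then $G/H$ covers the adjoint orbit of $\xi$.
The subalgebras $\g^\pm=\bigoplus_{j\geq0}\g_{\pm j}$ then define an invariant
para-complex structure on $G/H$, said to be {\bf associated} with the
gradation.

\begin{cor}
Theorem \ref{main} applies to every para-complex structure associated with a
gradation of $\g$. Conversely, each pair $(G/H,K)$ in Theorem \ref{main} is
associated with a fundamental gradation. Hence the metrics $g_{\lambda,K}$
obtained from fundamental gradations give all homogeneous para-K\"ahler
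Einstein manifolds of real semisimple Lie groups.
\end{cor}
\begin{proof}
Given a gradation, the form $B(\xi,[X,Y])=B([\xi,X],Y)$ is closed and
$\Ad_H$-invariant, and its kernel is $\g_0=\gh$. It vanishes on $\g^\pm$,
because $B(\g_i,\g_j)=0$ for $i+j\neq0$. By Lemma \ref{closed}, it defines an
invariant para-K\"ahler structure with the given $K$.

For the converse we keep the notation of subsection \ref{proofmain}. By
\eqref{dpsi}, the centralizer of $w$ in $\g$ is $\gh$. The eigenvalues of
$\ad_w$ are positive on $\gn^+$ and negative on $\gn^-$, and
$\dim\gn^\pm=n$. Hence
$$
\g=\gn^-\oplus\gh\oplus\gn^+\,,\qquad \g^\pm=\gh\oplus\gn^\pm\,,\qquad
\gh^\perp=\gn^-\oplus\gn^+\,.
$$
The nilpotent part $u$ in the Jordan decomposition of $w$ lies in the centre
of $\gh$. For $X\in\gh$ the operator $\ad_u\ad_X$ is therefore nilpotent, so
$u\in\gh\cap\gh^\perp=0$. Thus $w$ is semisimple, with real eigenvalues.

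Choose a Cartan subalgebra $\gc$ of $\g^\C$ containing $w$, and a system of
simple roots which are non-negative on $w$. Define $\xi\in\gc$ by prescribing,
for each simple root $\alpha$, that $\alpha(\xi)=0$ if $\alpha(w)=0$ and
$\alpha(\xi)=1$ otherwise. (This is the canonical element of \cite{BR}.) Every
root has the same sign on $\xi$ as on $w$. So $\xi$ defines a gradation of
$\g^\C$ whose negative, zero and positive parts are $(\gn^-)^\C$, $\gh^\C$ and
$(\gn^+)^\C$. It is fundamental, since the simple root vectors have degree $0$
or $1$ and generate all positive root vectors, and likewise for negative
roots.

The centre of $\gh^\C$ lies in $\gc$. Evaluating the simple roots, we see that
$\xi$ is its only element which acts as the identity on
$(\gn^+/[\gn^+,\gn^+])^\C$. Complex conjugation and $\Ad_H$ preserve this
description, so they fix $\xi$. Thus $\xi\in\g$, the group $H$ is open in
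$Z_G(\xi)$, and $K$ is associated with the gradation defined by $\xi$.
\end{proof}

Identify $T_oM$ with $\gn^+\oplus\gn^-$. Both summands are isotropic, and by
\eqref{dpsi} the Einstein metric is
\begin{equation}\label{metric}
g_{\lambda,K}(X,Y)=-\lambda^{-1}B([w,X],Y)\,,\qquad X\in\gn^+,\ Y\in\gn^-\,.
\end{equation}
Since $w\in\gc$, the form $\psi=2B(w,\cdot)$ vanishes on all root vectors. On
$\gc$, formula \eqref{restriction} gives the expression found in \cite{AMT}:
$$
\psi=2\sum_{\alpha(\xi)>0}\alpha\,,
$$
where the sum is over roots.

\subsection{Examples.}\label{examples}
\noindent{\bf Block diagonal subgroups of $\SL(N,\R)$.}
Let $H\subset G=\SL(N,\R)$ consist of the block diagonal matrices with blocks
of sizes $m_1,\dots,m_r$. Let $\g^+$ and $\g^-$ be the block upper and block
lower triangular subalgebras. For $X\in\gh$ with blocks $X_1,\dots,X_r$,
$$
\tr_{\g^+}\ad_X=\sum_ic_i\tr X_i\,,\qquad c_i=\sum_{j>i}m_j-\sum_{j<i}m_j\,.
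$$
Since $B(X,Y)=2N\tr(XY)$, the element $w$ has scalar blocks $c_i/(2N)$. For
$X$ in the block $(i,j)$ and $Y$ in the block $(j,i)$, with $i<j$, formula
\eqref{metric} becomes
$$
g_{\lambda,K}(X,Y)=-\lambda^{-1}\Big(m_i+m_j+2\sum_{i<k<j}m_k\Big)\tr(XY)\,.
$$
For $r=2$ this says that $\Ric=-\frac12B$, the usual formula for a symmetric
space.

\medskip
\noindent{\bf A para-complex structure with no compatible invariant metric.}
Let $H$ be the diagonal subgroup of $G=\SL(4,\R)$. By the previous example,
$G/H$ has invariant para-K\"ahler structures. In terms of the matrix units
$E_{ij}$, put
\begin{align*}
\g^+&=\gh+\mathrm{span}\{E_{12},E_{21},E_{13},E_{14},E_{23},E_{24}\}\,,\\
\g^-&=\gh+\mathrm{span}\{E_{34},E_{43},E_{31},E_{41},E_{32},E_{42}\}\,.
\end{align*}
Each of these spaces consists of the traceless block triangular matrices, with
$2\times2$ blocks, in which one specified diagonal block is a diagonal
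matrix. They are $\Ad_H$-invariant subalgebras of dimension $9$, with sum $\g$
and intersection $\gh$. So they define an invariant para-complex structure
$K$ on $G/H$.

An $\Ad_H$-invariant bilinear form on $\g/\gh$ can pair $E_{12}$ only with
$E_{21}$, and both lie in $T^+_o$. If $T^+_o$ is isotropic, the form is
therefore degenerate. Hence $K$ belongs to no invariant para-K\"ahler
structure.

\begin{thebibliography}{HDKN}
\bibitem[AMM]{AMM} D.~Alekseevsky, G.~Manno, G.~Moreno, \emph{Invariant
Monge--Amp\`ere equations on contactified para-K\"ahler manifolds},
arXiv:2402.08315.

\bibitem[AM]{AM} D.V.~Alekseevsky, C.~Medori, \emph{Bi-isotropic
decompositions of semisimple Lie algebras and homogeneous bi-Lagrangian
manifolds}, J. Algebra {\bf 313} (2007), 8--27.

\bibitem[AMT]{AMT} D.V.~Alekseevsky, C.~Medori, A.~Tomassini,
\emph{Homogeneous para-K\"ahler Einstein manifolds}, Russian Math. Surveys
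{\bf 64} (2009), no.~1, 1--43. Section numbers refer to arXiv:0806.2272.

\bibitem[AP]{AP} D.V.~Alekseevsky, A.M.~Perelomov, \emph{Invariant
K\"ahler--Einstein metrics on compact homogeneous spaces}, Funct. Anal. Appl.
{\bf 20} (1986), 171--182.

\bibitem[B]{B} A.L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BR]{BR} F.E.~Burstall, J.H.~Rawnsley, \emph{Twistor theory for
Riemannian symmetric spaces}, Lecture Notes in Math. {\bf 1424}, Springer,
1990.

\bibitem[CN]{CN} D.M.J.~Calderbank, P.~Noppakaew, \emph{Parabolic subalgebras,
parabolic buildings and parabolic projection}, arXiv:1607.00370.

\bibitem[EST]{EST} F.~Etayo, R.~Santamar\'{\i}a, U.R.~Tr\'{\i}as, \emph{The
geometry of a bi-Lagrangian manifold}, Differential Geom. Appl. {\bf 24}
(2006), 33--59.

\bibitem[HDKN]{HDKN} Z.~Hou, S.~Deng, S.~Kaneyuki, K.~Nishiyama,
\emph{Dipolarizations in semisimple Lie algebras and homogeneous
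parak\"ahler manifolds}, J. Lie Theory {\bf 9} (1999), 215--232.

\bibitem[Ka]{Ka} S.~Kaneyuki, \emph{Homogeneous symplectic manifolds and
dipolarizations in Lie algebras}, Tokyo J. Math. {\bf 15} (1992), 313--325.

\bibitem[Kn]{Kn} A.W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd
ed., Birkh\"auser, 2002.

\bibitem[Ko]{Ko} S.~Kobayashi, \emph{Differential geometry of complex vector
bundles}, Princeton University Press, 1987.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential
geometry}, vols. I and II, Interscience, 1963 and 1969.

\bibitem[K]{K} J.-L.~Koszul, \emph{Sur la forme hermitienne canonique des
espaces homog\`enes complexes}, Canad. J. Math. {\bf 7} (1955), 562--576.

\bibitem[OW]{OW} H.~Ozeki, M.~Wakimoto, \emph{On polarizations of certain
homogeneous spaces}, Proc. Japan Acad. {\bf 48} (1972), 1--4.
\end{thebibliography}
\end{document}
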